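\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\M{\mathfrak{M}}
\newcommand\Emu{\mathcal{E}^{\mu}}
\newcommand\Dmu{\mathcal{D}^{\mu}}
\newcommand\Dcmu{\mathcal{D}_{\circ}^{\mu}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\Ran{\mathrm{Ran}\,}
\newcommand\gap{\mathrm{gap}}
\newcommand\e{\varepsilon}
\newcommand\As[1]{\textbf{(#1)}}

\title{\bf Spectral gaps \\ for infinite particle systems of jump type \\ with logarithmic interactions}
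\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider infinitely many $\alpha$-stable particles on $\R$ with logarithmic interaction, reversible with respect to the sine random point field. We prove that this conservative dynamics has a spectral gap if and only if $\alpha<1$. The gap comes from a nonlocal Poincar\'e inequality for the circular unitary ensemble whose constant does not depend on the number of particles. At $\alpha=1$ the Poincar\'e inequality holds for all linear statistics and fails for general functions.
\end{abstract}

\section{Introduction}\label{S:1}

This paper concerns the rate of convergence to equilibrium of infinitely many jumping particles with logarithmic interaction. Let $\M$ be the space of configurations on $\R^d$, $\mu$ a random point field (RPF), and $p(x,y)$ a symmetric jump kernel. Write $\xi^{xy}=\xi-\delta_x+\delta_y$. Esaki \cite{E19} constructed a $\mu$-reversible Hunt process from the form
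\begin{equation}\label{:1a}
\Emu(F,F)=\frac12\int_\M\mu(d\xi)\int\xi(dx)\int dy\;p(x,y)\{F(\xi^{xy})-F(\xi)\}^2,
\end{equation}
and Esaki and Tanemura \cite{ET} studied the stochastic differential equations of its labeled particles. Their principal examples are the interacting $\alpha$-stable systems, $p(x,y)=|x-y|^{-d-\alpha}$, whose equilibrium is an RPF from random matrix theory. For the Sine$_2$ RPF, a particle of $\xi$ jumps from $x$ to $y$ at the rate
$$
c(x,y,\xi)=\frac{1}{2|x-y|^{1+\alpha}}\Big(1+\lim_{r\to\infty}\prod_{w\in\xi\setminus x,\ |w|\le r}\frac{|y-w|^2}{|x-w|^2}\Big).
$$
Other jump dynamics for determinantal RPFs were constructed in \cite{LOh,LOl}. To our knowledge, no rate of convergence was known for the systems of \cite{E19,ET}.

Conservation of particles usually rules out a spectral gap in infinite volume. In a box of side $L$ the gap is of order $L^{-2}$ for Kawasaki dynamics under a mixing condition \cite{LY}, and of order $L^{-\alpha}$ for the exclusion process with $\alpha$-stable jumps \cite{J}. For logarithmic interactions the known results concern Brownian particles. Suzuki showed that the infinite Dyson model with $\beta=2$ has no gap \cite{Suz24}, and that the planar Ginibre interacting Brownian motion has one \cite{Suz26}. The uniform gap for finitely many Ginibre particles was found independently by Suzuki and Chafa\"i \cite{Cha}. Their proofs rest on the gap above the lowest Landau level, which has no counterpart for Sine$_2$.

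Our main result (Theorem \ref{T:32a}) is the following transition:
\begin{center}
\emph{the interacting $\alpha$-stable system for Sine$_2$ has a spectral gap if and only if $\alpha<1$.}
\end{center}
Thus a translation-invariant, conservative system on the line can be exponentially ergodic. The gap is derived from a Poincar\'e inequality for the circular unitary ensemble (CUE) that is uniform in the number $N$ of particles (Theorem \ref{T:31a}). The same inequality shows that the gap of the $N$-particle system is $N^{-(\alpha-1)_++o(1)}$ for every $\alpha\in(0,2)$.

The value $\alpha=1$ can be guessed from linear statistics, as in \cite{Suz24,Suz26}. Under Sine$_2$, the function $\sum_{x\in\xi}f(x/L)$ has variance of order $1$ and energy of order $L^{1-\alpha}$. This excludes a gap for $\alpha>1$, but it decides nothing for $\alpha\le1$. At $\alpha=1$ every linear statistic satisfies $2\pi^2\Var_\mu(F)\le\Emu(F,F)$, and yet there is no gap. For Sine$_4$ the same scaling holds, and there is no gap for any $\alpha$ (Example \ref{E:2}).

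We now describe the proofs. The CUE density is the square of a Slater determinant $\Omega$, and the variance of $F$ is bounded by counting the excitations of $F\Omega$. Such a count is also used in \cite{Suz26}. Here it would only bound the variance at scale $\ell$ by the mean energy of a jump of length $\ell$, and we must gain a further factor $\ell^{-1+\e}$. To do so, we classify states by their deepest excitation. In a state with no excitation at scales below $\ell$, the logarithm of the characteristic polynomial is Gaussian at these scales, in the sense of moments. It therefore has high points, and these produce the gain. The Gaussian property comes from bosonization \cite{ML} and extends the moment identity of \cite{DS}. The leading order of the maximum in the ground state is due to \cite{ABB}; we need a local version for excited states.

For $\alpha=1$ we pass to the Gaussian scaling limit. A long jump creates two points at which the limiting field has exactly the critical thickness of Gaussian multiplicative chaos (see \cite{DRSV}). We construct functions that tend to zero, have bounded energy, and recognize such a jump with positive probability. Their existence contradicts the Poincar\'e inequality.

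The paper is arranged as follows. Section 2 fixes the notation and recalls known results. Section 3 contains the theorems and two examples. In Section 4 we derive the theorems from two propositions, which are proved in Section 5. A Gaussian estimate is placed in the Appendix.

\section{Preliminaries}\label{S:2}

We write $A\lesssim B$ if $A\le cB$ with a constant $c$ that depends only on fixed parameters, and never on $N$, on a scale, or on a test function. We write $A\asymp B$ if $A\lesssim B\lesssim A$. Throughout, $p$ is positive, symmetric and measurable, and satisfies:

\smallskip\noindent
\As{p.1} \ $p(x,y)\lesssim|x-y|^{-d-\alpha_0}$ for $|x-y|\ge1$, with some $\alpha_0>0$.

\noindent
\As{p.2} \ $p(x,y)\lesssim|x-y|^{-d-\gamma}$ for $|x-y|\le1$, with some $\gamma\in(0,2)$.

\smallskip\noindent
Let $\Dcmu$ be the space of local smooth functions in $L^2(\mu)$ of finite energy (\ref{:1a}). For the Sine$_\beta$ RPFs ($\beta=1,2,4$) and the Ginibre RPF, $(\Emu,\Dcmu)$ is closable, and its closure $(\Emu,\Dmu)$ is a quasi-regular Dirichlet form (\cite{E19}; see \cite[Sections 2 and 3.4]{ET}). This is the only result of those papers that we use. We denote the semigroup by $T_t$ and set
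$$
\gap(\mu,p)=\inf\{\Emu(F,F)/\Var_\mu(F);\ F\in\Dmu,\ \Var_\mu(F)>0\}.
$$
By the spectral theorem, this is the largest $\lambda$ such that $\Var_\mu(T_tF)\le e^{-2\lambda t}\Var_\mu(F)$ for all $F\in L^2(\mu)$ and $t\ge0$.

The Sine$_2$ RPF is the determinantal RPF with kernel $\sin\pi(x-y)/\pi(x-y)$. Let $\Phi(f)$, $f\in H^1(\R)$, be the centered Gaussian field, linear in $f$, with
\begin{equation}\label{:2a}
\Var\,\Phi(f)=\frac1{4\pi^2}\int|\omega||\hat f(\omega)|^2d\omega=\frac1{4\pi^2}\iint\frac{|f(x)-f(y)|^2}{|x-y|^2}dxdy,
\end{equation}
where $\hat f(\omega)=\int f(x)e^{-i\omega x}dx$.

\begin{lemma}(\cite{Sos})\label{L:2a}
Under Sine$_2$, the variables $\sum_{x\in\xi}f(x/L)-L\int f$, $f\in C_0^\infty(\R)$, converge to $\Phi(f)$ in finite-dimensional distributions as $L\to\infty$.
\end{lemma}

Let $\T=\R/2\pi\Z$. We write $d\theta$ for its Haar probability measure, $|\theta|$ for the distance to $0$, and $\hat\sigma(k)=\int e^{-ik\theta}\sigma(d\theta)$. Normalized Toeplitz determinants increase to the limit in the strong Szeg\H{o} theorem, which gives the following bound.

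\begin{lemma}(\cite[Chapter 6]{Sim})\label{L:2b}
For a bounded real function $g$ on $\T$ and $n\in\N$,
$$
\det\big[\widehat{e^g}(j-k)\big]_{j,k=1}^n\le\exp\Big(n\hat g(0)+\sum_{q\ge1}q|\hat g(q)|^2\Big).
$$
\end{lemma}

For $S\subset\Z$ with $n$ elements, set $e_S=(n!)^{-1/2}\det[e^{ik\theta_j}]_{k\in S,\,j\le n}$. These functions form an orthonormal basis of the antisymmetric functions in $L^2(\T^n)$. We call $k\in S$ an occupied mode. The annihilation and creation operators are
\begin{align*}
(a_k\psi)(\zeta)&=\sqrt n\int e^{-ik\theta}\psi(\theta,\zeta)d\theta,\qquad\zeta\in\T^{n-1},\\
(a_k^*\psi)(\zeta)&=\frac1{\sqrt{n+1}}\sum_{j=0}^n(-1)^je^{ik\theta_j}\psi(\zeta^{\langle j\rangle}),\qquad\zeta=(\theta_0,\dots,\theta_n),
\end{align*}
where $\zeta^{\langle j\rangle}$ is $\zeta$ with $\theta_j$ removed. Up to a sign, they remove the mode $k$ from $S$ or add it to $S$, and they give zero when this is impossible.

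Fix $N$ and set $\Omega=e_{\{0,\dots,N-1\}}=(N!)^{-1/2}\prod_{i<j}(e^{i\theta_j}-e^{i\theta_i})$. The CUE is the probability measure $\nu_N$ with density $|\Omega|^2$. For an integer $s\ge0$ and any $n$, let $\Pi_s$ be the orthogonal projection in $L^2(\T^n)$ onto the span of those $e_S$ for which
\begin{equation}\label{:2b}
[s,N-1-s]\cap\Z\subset S\subset[-s,N-1+s].
\end{equation}
The projections $\Pi_s$ increase with $s$.

\section{Statement of results}\label{S:3}

\subsection{Finite particle systems}

In this subsection we use the coordinates $x_j=N\theta_j/2\pi\in\R/N\Z$, in which the CUE has density one. Here $|x-y|$ is the distance on $\R/N\Z$, and $\mathbf{x}^{j,y}$ is $\mathbf{x}$ with $x_j$ replaced by $y$.

\begin{theorem}\label{T:31a}
For each $\alpha\in(0,1)$ there exists $c_\alpha<\infty$ such that, for all $N\ge8$ and all bounded symmetric measurable functions $F$,
$$
\Var_{\nu_N}(F)\le c_\alpha\int\nu_N(d\mathbf{x})\sum_{j=1}^N\int_{\R/N\Z}\frac{|F(\mathbf{x}^{j,y})-F(\mathbf{x})|^2}{(1+|x_j-y|)^{1+\alpha}}\,dy.
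$$
\end{theorem}

The proof is given in Section \ref{SS:41}. Let $\gap_N(\alpha)$ be the spectral gap, on symmetric functions, of the form (\ref{:1a}) on $\R/N\Z$ with $\mu=\nu_N$ and $p(x,y)=|x-y|^{-1-\alpha}$.

\begin{corollary}\label{C:31a}
Let $N\ge8$. If $0<\alpha<1$, then $\gap_N(\alpha)\asymp1$. If $1\le\alpha<2$, then $N^{1-\alpha-\e}\lesssim\gap_N(\alpha)\lesssim N^{1-\alpha}$ for each $\e>0$.
\end{corollary}

\subsection{Infinite particle systems}

For $d=1$ we introduce two conditions.

\smallskip\noindent
\As{p.3} \ $p(x,y)\gtrsim(1+|x-y|)^{-1-\alpha}$ for some $\alpha\in(0,1)$.

\noindent
\As{p.4} \ $p(x,y)\lesssim|x-y|^{-2}$ for $|x-y|\ge1$.

\begin{theorem}\label{T:32a}
Let $\mu$ be the Sine$_2$ RPF.

\noindent(i) Assume \As{p.3}. Then $\gap(\mu,p)>0$.

\noindent(ii) Assume \As{p.4}. Then $\gap(\mu,p)=0$.

\noindent In particular, the interacting $\alpha$-stable system, $\alpha\in(0,2)$, is exponentially ergodic in $L^2(\mu)$ if and only if $\alpha<1$.
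\end{theorem}

We prove (i) in Section \ref{SS:42} and (ii) in Section \ref{SS:43}.

\subsection{Examples}

Two other RPFs from \cite{ET} show no transition. The short proofs are in Section \ref{SS:44}. The first is an adaptation of \cite{Suz26,Cha}.

\begin{example}(Ginibre RPF)\label{E:1}
If $p(x,y)\gtrsim e^{-|x-y|^2/2}$, then $\gap(\mu,p)>0$. Hence the $\alpha$-stable system has a gap for every $\alpha\in(0,2)$.
\end{example}

\begin{example}(Sine$_4$ RPF)\label{E:2}
We have $\gap(\mu,p)=0$ for every $p$.
\end{example}

\begin{remark}
We do not treat the Sine$_1$, Airy and Bessel RPFs. We also do not determine the exact order of $\gap_N(\alpha)$ for $\alpha\ge1$.
\end{remark}

\section{Proofs of Theorems}\label{S:4}

\subsection{Proof of Theorem \ref{T:31a}}\label{SS:41}

We return to angular coordinates. For $m\ge1$, set $r_m=e^{-1/m}$ and let $w_m(\theta)=\sum_kr_m^{|k|}e^{ik\theta}$ be the Poisson kernel. Then $w_m*w_m=w_{m/2}$ and
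\begin{equation}\label{:41a}
w_m(\theta)\asymp\frac{m}{(1+m|\theta|)^2},\qquad w_m(\theta-y)\lesssim(1+m|\theta-\theta'|)^2w_m(\theta'-y).
\end{equation}
Let $M$ be the power of $2$ with $N/8<M\le N/4$, and set $\mathcal S=\{2,4,8,\dots,M\}$. We define
$$
D_m(F)=\int\nu_N(d\boldsymbol\theta)\sum_j\int w_m(\theta_j-y)|F(\boldsymbol\theta^{j,y})-F(\boldsymbol\theta)|^2dy.
$$
We shall prove that, for $\alpha\in(0,1)$,
\begin{equation}\label{:41b}
\Var_{\nu_N}(F)\lesssim\sum_{m\in\mathcal S}(m/N)^\alpha D_m(F).
\end{equation}
This implies the theorem. Indeed, with $\ell=N/m$ and $x=N\theta/2\pi$ we have $w_m\,d\theta\asymp\ell(\ell+|x|)^{-2}dx$, and $\sum_\ell\ell^{1-\alpha}(\ell+|x|)^{-2}\lesssim(1+|x|)^{-1-\alpha}$ because $\ell$ runs over a geometric sequence.

Let $I_+=\N$ and $I_-=\{s\in\N;\ s\le(N+1)/2\}$. We set
$$
V_+(F)=\sum_{s\in I_+}\|\Pi_sa_{-s}F\Omega\|^2,\qquad V_-(F)=\sum_{s\in I_-}\|\Pi_sa_{s-1}^*F\Omega\|^2.
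$$

\begin{lemma}\label{L:41a}
With $\check F(\boldsymbol\theta)=F(-\boldsymbol\theta)$, we have $\Var_{\nu_N}(F)\le V_+(F)+V_-(F)+V_+(\check F)+V_-(\check F)$.
\end{lemma}

\begin{proof}
The variance is the sum of $|\langle e_S,F\Omega\rangle|^2$ over $S\ne\{0,\dots,N-1\}$. For such $S$, let $s\ge1$ be the smallest integer satisfying (\ref{:2b}). By minimality, one of the following holds: $-s\in S$; $s\in I_-$ and $s-1\notin S$; or one of these two statements holds for $N-1-S$. In the first case $S\setminus\{-s\}$ satisfies (\ref{:2b}), so the term of $S$ appears in $\|\Pi_sa_{-s}F\Omega\|^2$. In the second case it appears in $\|\Pi_sa^*_{s-1}F\Omega\|^2$. The other cases follow from the unitary map $\psi\mapsto e^{i(N-1)\sum\theta_j}\psi(-\boldsymbol\theta)$, which sends $e_S$ to $\pm e_{N-1-S}$ and $F\Omega$ to $\pm\check F\Omega$.
\end{proof}

Since $D_m(\check F)=D_m(F)$, it suffices to bound $V_\pm(F)$. We treat the two signs together. For $\zeta\in\T^n$ with distinct coordinates, define a measure $\lambda$ on $\T$ and functions $u,f$ on its support by
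\begin{align*}
(+)\quad&n=N-1,&&\lambda=Nd\theta,&&u(\theta)=\frac{\Omega(\theta,\zeta)}{\sqrt N},&&f(\theta)=F(\theta,\zeta),\\
(-)\quad&n=N+1,&&\lambda=\sum_{j=0}^N\delta_{\theta_j},&&u(\theta_j)=\frac{(-1)^je^{-i\theta_j}\Omega(\zeta^{\langle j\rangle})}{\sqrt{N+1}},&&f(\theta_j)=F(\zeta^{\langle j\rangle}).
\end{align*}
Set $\sigma=u\lambda$. Directly from the definitions,
\begin{align}
V_\pm(F)&=\sum_{s\in I_\pm}\|\Pi_s\widehat{f\sigma}(-s)\|^2,\label{:41c}\\
D_m(F)&=\int d\zeta\iint w_m(y-y')|f(y)-f(y')|^2|u(y')|^2\lambda(dy)\lambda(dy').\label{:41d}
\end{align}
The norms and the projections act in the variable $\zeta$. Since $\hat\sigma(-s)$ equals $a_{-s}\Omega$ or $a_{s-1}^*\Omega$,
\begin{equation}\label{:41e}
\hat\sigma(-s)=0\quad\text{for all $s\ge1$ in case $(+)$, and for $1\le s\le N$ in case $(-)$.}
\end{equation}
For $|z|<1$ we set $P_\zeta(z)=\prod_j(1-ze^{-i\theta_j})$ and $\mathcal C(z)=\sum_{k\ge0}\hat\sigma(k)z^k$. We also set
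$$
\rho_m=w_m*\lambda,\qquad A_m=w_m*(|u|^2\lambda),\qquad\Theta_m(\theta)=\frac{|\mathcal C(r_me^{i\theta})|^2}{\rho_m(\theta)A_m(\theta)}.
$$
These quantities depend on $\zeta$ but not on $F$.

\begin{lemma}\label{L:41b}
We have $\mathcal C(z)=c(\zeta)P_\zeta(z)^{\pm1}$ with $c(\zeta)$ independent of $z$. Moreover, $\Theta_m\le3$ for $1\le m\le N$.
\end{lemma}

\begin{proof}
Let $z=r_me^{i\theta}$. By the Schwarz inequality, $|w_m*\sigma|^2\le\rho_mA_m$. In case $(+)$, the first claim follows from the product formula for $\Omega$, and $w_m*\sigma(\theta)=\mathcal C(z)$.

In case $(-)$, put $z_j=e^{i\theta_j}$ and $Q(z)=\prod_j(z-z_j)$. The product formula gives $u(\theta_j)=c'(\zeta)/(z_jQ'(z_j))$. Hence $\mathcal C(z)=\sum_ju(\theta_j)z_j/(z_j-z)=-c'/Q(z)$, which is the first claim. With $z^*=1/\bar z$ we have $w_m(\theta-\theta_j)=z_j/(z_j-z)-z_j/(z_j-z^*)$, and so $w_m*\sigma(\theta)=-c'/Q(z)+c'/Q(z^*)$. Since $|Q(z^*)|=r_m^{-N-1}|Q(z)|$, we obtain $|w_m*\sigma(\theta)|\ge(1-e^{-1})|\mathcal C(z)|$.
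\end{proof}

The next proposition is the gain described in the Introduction. It is proved in Section \ref{SS:52}.

\begin{proposition}\label{P:41a}
Let $\e>0$. In both cases $(\pm)$, for all integers $1\le m\le N/4$, all $\theta\in\T$ and all unit vectors $\chi\in\Ran\Pi_m\subset L^2(\T^n)$,
$$
\int\Theta_m(\theta)|\chi(\zeta)|^2d\zeta\lesssim(m/N)^{1-\e}.
$$
\end{proposition}

Fix a smooth even function $v$, nonincreasing on $[0,\infty)$, with $v=1$ on $[0,1/2]$ and $v=0$ on $[1,\infty)$. We approximate $f$ by the Laurent polynomials
$$
f_m(z)=\sum_{|k|<m}v(k/m)\widehat{\bar f_m}(k)z^k,\qquad\text{where }\bar f_m=\frac{w_m*(f\lambda)}{\rho_m}.
$$
Here $\bar f_m$ is a local average of $f$, and $f_1$ is constant.

\begin{lemma}\label{L:41c}
For $r\in\{1,r_m,r_{2m}\}$, $\theta\in\T$ and any number $b$,
$$
|f_m(re^{i\theta})-b|^2\lesssim\frac1{\rho_m(\theta)}\int w_m(\theta-y)|f(y)-b|^2\lambda(dy).
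$$
\end{lemma}

\begin{proof}
The function $f_m(re^{i\,\cdot})$ is the convolution of $\bar f_m$ with the kernel $\sum_kr^kv(k/m)e^{ik\theta}$. This kernel has integral $1$ and is $O(m(1+m|\theta|)^{-10})$. By Jensen's inequality and (\ref{:41a}), $|\bar f_m(\theta')-b|^2$ is at most a constant times $(1+m|\theta-\theta'|)^4$ times the right-hand side of the claim. Integrate over $\theta'$ and use the Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:31a}]
Set $d_m=f_m-f_{m/2}$ and $g(\theta)=f(\theta)-f_M(e^{i\theta})$. We insert $f=f_1+\sum_{m\in\mathcal S}d_m+g$ into (\ref{:41c}) and use the triangle inequality for $V_\pm^{1/2}$. The constant $f_1$ contributes nothing, by (\ref{:41e}).

Consider $d_m$. For $s\in I_-$ we have $s+m\le N$. Thus, in both cases, (\ref{:41e}) shows that $\widehat{d_m\sigma}(-s)$ is the coefficient of $z^{-s}$ in the Laurent series $d_m(z)\mathcal C(z)$. It vanishes for $s\ge m$. Since $\Pi_s\le\Pi_m$ for $s<m$ and $r_m^{-s}\ge1$, Parseval's identity on $|z|=r_m$ gives
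\begin{equation}\label{:41f}
\sum_{s\in I_\pm}\|\Pi_s\widehat{d_m\sigma}(-s)\|^2\le\int\|\Pi_m[(d_m\mathcal C)(r_me^{i\theta})]\|^2d\theta.
\end{equation}
Apply Lemma \ref{L:41c} to $f_m$ and $f_{m/2}$ with $b=f(y')$, and integrate against $w_m(\theta-y')|u(y')|^2\lambda(dy')$. We obtain $|(d_m\mathcal C)(r_me^{i\theta})|^2\lesssim\Theta_m(\theta)U_m(\theta)^2$, where
$$
U_m(\theta)^2=\iint w_m(\theta-y)w_m(\theta-y')|f(y)-f(y')|^2|u(y')|^2\lambda(dy)\lambda(dy').
$$
For a unit vector $\chi\in\Ran\Pi_m$, the Schwarz inequality and Proposition \ref{P:41a} yield
$$
|\langle\chi,(d_m\mathcal C)(r_me^{i\theta})\rangle|^2\lesssim(m/N)^{1-\e}\|U_m(\theta)\|^2.
$$
By (\ref{:41d}), $\int\|U_m(\theta)\|^2d\theta=D_{m/2}(F)\lesssim D_m(F)$. Hence (\ref{:41f}) is $O((m/N)^{1-\e}D_m(F))$.

Next consider $g$. Set $\mathsf e(y')=\int w_M(y'-y)|f(y)-f(y')|^2\lambda(dy)$. Lemma \ref{L:41c} gives $|g|^2\lesssim\mathsf e/\rho_M$ on the support of $\lambda$. We claim that
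\begin{equation}\label{:41g}
\sum_{s\in I_\pm}|\widehat{g\sigma}(-s)|^2\lesssim\int\mathsf e\,|u|^2d\lambda.
\end{equation}
In case $(+)$ this is Bessel's inequality, because $\rho_M=N$. In case $(-)$ we have $r_M^s\ge e^{-8}$ for $s\in I_-$. The left-hand side is therefore at most a constant times
$$
\int|w_M*(g\sigma)|^2d\theta\lesssim\sup_\theta\big\{w_M*(\rho_M^{-1}\lambda)(\theta)\big\}\int\mathsf e\,|u|^2d\lambda.
$$
On an arc $B$ of length at most $1/M$ we have $\rho_M\gtrsim M\lambda(B)$. Hence $\rho_M^{-1}\lambda$ gives mass $O(1/M)$ to $B$, and the supremum is $O(1)$. This proves (\ref{:41g}). By (\ref{:41d}), the integral of its right-hand side over $\zeta$ is $D_M(F)$.

As $M\asymp N$, we have shown that $V_\pm(F)^{1/2}\lesssim\sum_{m\in\mathcal S}(m/N)^{(1-\e)/2}D_m(F)^{1/2}$. Choose $\e<1-\alpha$. The Schwarz inequality and Lemma \ref{L:41a} then give (\ref{:41b}).
\end{proof}

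\subsection{Proofs of Corollary \ref{C:31a} and Theorem \ref{T:32a}(i)}\label{SS:42}

\begin{proof}[Proof of Corollary \ref{C:31a}]
For $\alpha<1$ the lower bound is immediate from Theorem \ref{T:31a}. For $\alpha\ge1$ and $\e\in(0,1)$, use that theorem with the exponent $1-\e$, together with $(1+|x|)^{-2+\e}\le N^{\alpha-1+\e}|x|^{-1-\alpha}$ for $|x|\le N/2$. For the upper bounds take $F=\sum_j\cos q\theta_j$ with $q=N$ or $q=1$. Its variance is $q/2$ and its energy is $O(N(q/N)^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:32a}(i)]
Let $F$ be a bounded measurable function of the configuration in $[-r,r]$. Regard $\nu_N$ as an RPF on $[-N/2,N/2)$, and apply Theorem \ref{T:31a} to $F$.

The correlation kernel of $\nu_N$ converges to the sine kernel uniformly on compact sets. Hence, on each bounded interval, $\nu_N$ converges to $\mu$ in total variation, and the number of particles has a uniformly bounded second moment. A jump changes $F$ only if it starts or ends in $[-r,r]$. Since the density is one, such jumps of length greater than $R$ contribute $O(R^{-\alpha})$ to the right-hand side, uniformly in $N$. Letting $N\to\infty$ and then $R\to\infty$, and using \As{p.3}, we obtain $\Var_\mu(F)\lesssim\Emu(F,F)$. The inequality extends to $\Dcmu$ by truncation, and to $\Dmu$ by closure.
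\end{proof}

\subsection{Proof of Theorem \ref{T:32a}(ii)}\label{SS:43}

Let $P$ be the law of the field $\Phi$. A \emph{cylinder function} is a random variable $G=\Psi(\Phi(f_1),\dots,\Phi(f_k))$ with $f_i\in H^1(\R)$ and $\Psi$ bounded and Lipschitz. We set
$$
G^{xy}=\Psi\big((\Phi(f_i)+f_i(y)-f_i(x))_{i=1}^k\big),\qquad\nabla G=G^{xy}-G.
$$
Because linearly independent $f_i$ give a nondegenerate Gaussian vector, $G^{xy}$ does not depend on the representation of $G$. By (\ref{:2a}), $\nabla G$ belongs to $L^2(\mathsf m)$, where $\mathsf m=P\otimes|x-y|^{-2}dxdy$.

\begin{lemma}\label{L:43a}
Assume \As{p.4} and $\gap(\mu,p)>0$. Then $\Var(G)\lesssim\|\nabla G\|_{L^2(\mathsf m)}^2$ for all cylinder functions $G$.
\end{lemma}

\begin{proof}
By (\ref{:2a}) and approximation, we may assume that $\Psi$ is smooth and $\mathbf f=(f_1,\dots,f_k)$ is smooth with compact support. Set $\mathbf S_L=\sum_{x\in\xi}\mathbf f(x/L)-L\int\mathbf f$ and $G_L=\Psi(\mathbf S_L)\in\Dcmu$. Lemma \ref{L:2a} gives $\Var_\mu(G_L)\to\Var(G)$. By \As{p.2}, jumps of length at most $1$ contribute $O(L^{-1})$ to the energy of $G_L$. By \As{p.4}, the other jumps contribute at most a constant times $E^\mu[L^{-1}\sum_{x\in\xi}\mathsf h(x/L,\mathbf S_L)]$, where
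$$
\mathsf h(x,\mathbf s)=\int|\Psi(\mathbf s+\mathbf f(y)-\mathbf f(x))-\Psi(\mathbf s)|^2\frac{dy}{|x-y|^2}.
$$
The function $\mathsf h$ is continuous and $O((1+x^2)^{-1})$. The measure $L^{-1}\sum_{x\in\xi}\delta_{x/L}$ has mean $dx$, and its mass on each bounded interval converges in $L^2(\mu)$ to the length. Together with Lemma \ref{L:2a}, this shows that the expectation converges to $\|\nabla G\|^2_{L^2(\mathsf m)}$.
\end{proof}

For a compact interval $I$, let $2I$ be the concentric interval of twice the length. The following proposition is proved in Section \ref{SS:53}.

\begin{proposition}\label{P:43a}
There exists an absolute constant $c_0>0$ with the following property. For any nondegenerate compact intervals $I,I'$ with $2I\cap2I'=\emptyset$, there are cylinder functions $0\le C_a\le1$ such that, as $a\to\infty$ in $\N$:

\noindent(i) $C_a\to0$ in probability;

\noindent(ii) $\nabla C_a\to0$ in $L^2(\mathsf m)$ on the complement of $\{(x,y)\in2I'\times2I\}$;

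\noindent(iii) $\liminf E[YC_a^{xy}]\ge c_0E[Y]$ for all $(x,y)\in I'\times I$ and $0\le Y\in L^1(P)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:32a}(ii)]
Suppose that $\gap(\mu,p)>0$. Fix a nonzero cylinder function $G_0$ of mean zero. By Lemma \ref{L:43a} and the Riesz representation theorem, there exists $J\in L^2(\mathsf m)$ such that
\begin{equation}\label{:43a}
E[G_0G]=\int J\,\nabla G\,d\mathsf m\quad\text{for all cylinder functions $G$}.
\end{equation}
We show that $J=0$, which contradicts (\ref{:43a}) for $G=G_0$.

Let $H$ be a cylinder function with $|H|\le1$, and take $G=HC_a$. Then $\nabla G=H^{xy}\nabla C_a+C_a\nabla H$. By (i), (ii) and dominated convergence, (\ref{:43a}) gives
$$
\lim_{a\to\infty}\iint_{2I'\times2I}E[JH^{xy}C_a^{xy}]\frac{dxdy}{|x-y|^2}=0.
$$
We split $JH^{xy}$ into its positive and negative parts. Then (iii) and Fatou's lemma give
$$
c_0\iint_{I'\times I}E[(JH^{xy})_+]\frac{dxdy}{|x-y|^2}\le\iint_{2I'\times2I}E[(JH^{xy})_-]\frac{dxdy}{|x-y|^2}.
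$$
Let $(x_0,y_0)$, $x_0\ne y_0$, be a Lebesgue point of $(x,y)\mapsto J(\cdot,x,y)\in L^2(P)$, and denote the value there by $J_0$. We shrink the square $I'\times I$ to this point. Since $H^{xy}$ is continuous in $(x,y)$ for the supremum norm, we obtain
$$
c_0E[(J_0H^{x_0y_0})_+]\le4E[(J_0H^{x_0y_0})_-].
$$
As $H$ varies, $H^{x_0y_0}$ runs through all cylinder functions bounded by $1$. These approximate the sign of $J_0$ in probability, so $c_0E|J_0|\le0$. Almost every point is a Lebesgue point, and hence $J=0$.
\end{proof}

\subsection{Proofs for the examples}\label{SS:44}

\begin{proof}[Proof for Example \ref{E:1}]
Let $\mathsf K$ be the projection on $L^2(\mathbb C)$ with the Ginibre kernel, so that $|\mathsf K(x,y)|=\pi^{-1}e^{-|x-y|^2/2}$. The density of the $N$-particle ensemble is $|\Omega_N|^2$, where $\Omega_N$ is the normalized product of the Vandermonde determinant and $e^{-\sum|x_j|^2/2}$. For real bounded symmetric $F$, it is shown in \cite[Section 2]{Suz26} and \cite{Cha} that $\Var(F)\le2\|(1-\mathsf K^{\otimes N})F\Omega_N\|^2$. Now $1-\mathsf K^{\otimes N}\le\sum_j(1-\mathsf K_j)$, where $\mathsf K_j$ acts on the $j$th variable. For $\varphi\in\Ran\mathsf K$,
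$$
(1-\mathsf K)(f\varphi)(x)=\int\mathsf K(x,y)\{f(x)-f(y)\}\varphi(y)dy.
$$
Since $\int|\mathsf K(x,y)|dy=2$, the Schwarz inequality gives
$$
\Var(F)\le\frac4\pi E\Big[\sum_j\int e^{-|x_j-y|^2/2}|F(\mathbf x^{j,y})-F(\mathbf x)|^2dy\Big].
$$
We let $N\to\infty$ as in Section \ref{SS:42}.
\end{proof}

\begin{proof}[Proof for Example \ref{E:2}]
At density one, $F=\sum_{x\in\xi}f(x)$ has variance $\int\mathsf S(k)|\hat f(2\pi k)|^2dk$, where $\mathsf S\ge0$ and $\mathsf S(k)=\frac{|k|}2-\frac{|k|}4\log|1-|k||$ for $|k|\le2$ \cite{Meh}. Take $f(x)=\varphi(x/L)\cos2\pi x$ with a nonzero $0\le\varphi\in C_0^\infty(\R)$. The frequencies $|k-1|\lesssim1/L$ give $\Var_\mu(F)\gtrsim L\log L$. On the other hand, \As{p.1} and \As{p.2} give $\Emu(F,F)\lesssim\|f\|_{H^1}^2\lesssim L$.
\end{proof}

\section{Proofs of the two propositions}\label{S:5}

\subsection{Linear statistics in excited states}\label{SS:51}

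In this subsection $m\le N/4$ is a positive integer, $n=N\pm1$, and $\chi\in\Ran\Pi_m\subset L^2(\T^n)$ is a unit vector. We write $P_\chi$ for the probability measure $|\chi|^2d\zeta$, and set $S(g)=\sum_jg(\theta_j)-n\hat g(0)$. We call a real function $g$ \emph{$m$-regular} if
$$
\|g\|_\infty+m\|g\|_{L^1}+\sum_{q\ge1}q|\hat g(q)|^2\lesssim1.
$$

\begin{lemma}\label{L:51a}
If $g$ is $m$-regular, then $E_\chi[e^{t|S(g)|}]\lesssim1$ for each fixed $t>0$. In particular, $P_\chi(|S(g)|>\eta\log R)\lesssim R^{-A}$ for any fixed $\eta,A>0$ and all $R\ge2$.
\end{lemma}

\begin{proof}
Let $V=[m,N-1-m]\cap\Z$, and let $V_0$ be the set of the other $4m$ modes in $[-m,N-1+m]$. Then $\chi=e_V\wedge\chi'$, where the unit vector $\chi'$ involves only modes in $V_0$. Multiplication by $\prod_je^{g(\theta_j)/2}$ acts on the two factors separately. It sends $e_V$ to a wedge product of $|V|$ functions, whose squared norm is the Toeplitz determinant in Lemma \ref{L:2b}. Taking the wedge product with this vector multiplies norms by at most its norm, because creation operators of unit vectors are contractions.

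Let $\tau_1,\dots,\tau_{4m}$ be the eigenvalues of the compression of $e^g$ to the modes $V_0$. The squared norm of the image of $\chi'$ is at most $\prod_i\max(1,\tau_i)\le\exp(4m\int(e^g-1)_+d\theta)$. Therefore
$$
\log E_\chi\big[e^{\sum_jg(\theta_j)}\big]\le(N-2m)\hat g(0)+\sum_{q\ge1}q|\hat g(q)|^2+4m\int(e^g-1)_+d\theta.
$$
Apply this to $\pm tg$, and note that $|n-(N-2m)|\le3m$.
\end{proof}

\begin{lemma}\label{L:51b}
Let $g$ be real, with $\hat g$ supported in $\{2m\le|q|\le Q\}$. Suppose that $m+(k+1)Q\le N/2-1$. Then the $k$th moment of $S(g)$ under $P_\chi$ is that of a centered Gaussian variable with variance $\sum_{q\in\Z}|q||\hat g(q)|^2$.
\end{lemma}

\begin{proof}
Let $c=\lfloor N/2\rfloor$. Call a vector \emph{filled} if all modes within distance $Q$ of $c$ are occupied in it. For $1\le q\le Q$ set
$$
b_q=\sum_{l+q<c}a_{l+q}^*a_l,\qquad b_q'=\sum_{l\ge c}a_l^*a_{l+q}.
$$
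Multiplication by $\sum_je^{iq\theta_j}$ is $\sum_la_{l+q}^*a_l$, and the terms with $l<c\le l+q$ vanish on filled vectors. The same holds for the adjoint. Hence, on filled vectors, multiplication by $S(g)$ equals $B+B^*$, where $B=\sum_{q\ge1}(\hat g(q)b_q+\overline{\hat g(q)}b_q')$.

The commutator $[b_q,b_{q'}^*]$ is the sum of $a_{l+q-q'}^*a_l$ over $c-q\le l<c$ with $l+q-q'<c$. On filled vectors it equals $q\delta_{qq'}$. The same holds for $b'$, and the operators $b,b^*$ commute with $b',b'^*$. Thus $[B,B^*]=\sum_{q\in\Z}|q||\hat g(q)|^2$ on filled vectors.

For $q\ge2m$ we have $b_q\chi=b'_q\chi=0$. Indeed, $b_q$ would have to move a particle from a mode $l\ge-m$ to a vacant mode $l+q\le m-1$, and $b_q'$ is symmetric. Hence $B\chi=0$. Finally, $B$ and $B^*$ map $\Ran\Pi_s$ into $\Ran\Pi_{s+Q}$, so every product of at most $k$ of them sends $\chi$ to a filled vector. Wick's formula for $\langle\chi,(B+B^*)^k\chi\rangle$ gives the claim.
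\end{proof}

\subsection{Proof of Proposition \ref{P:41a}}\label{SS:52}

Set $h(z)=\pm\log|P_\zeta(z)|$, with the sign of the case under consideration. We first show that $h$ has high points over a short range of scales.

\begin{lemma}\label{L:52a}
Fix $\eta\in(0,1)$ and $A>0$. Let $m\ge1$ and $R\ge4$ be integers with $mR^7\le N$. For every $\theta\in\T$ and every unit vector $\chi\in\Ran\Pi_m$,
$$
P_\chi\Big(\max_{|j|\le R}h\big(r_{mR}e^{i(\theta+j/mR)}\big)\le h(r_me^{i\theta})+(1-\eta)\log R\Big)\lesssim R^{-A}.
$$
\end{lemma}

\begin{proof}
We may assume that $R$ is large and, by rotation, that $\theta=0$. Put $m'=mR$ and $t_j=j/m'$. We define
$$
l_m(\theta)=-\sum_{q\ge1}e^{-q/m}\frac{\cos q\theta}q,\qquad L_m(\theta)=-\sum_{q\ge1}v(q/m)\frac{\cos q\theta}q,\qquad G=L_{m'}-L_{4m}.
$$
Then $h(r_me^{it})=\pm S(l_m(\cdot-t))$, and
\begin{equation}\label{:52a}
h(r_{m'}e^{it_j})-h(r_m)=Y_j\mp t_jS(L_{4m}')\pm S(g_j),
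\end{equation}
where $Y_j=\pm S(G(\cdot-t_j))$ and
$$
g_j=(l_{m'}-L_{m'})(\cdot-t_j)+(L_{4m}-l_m)+\{L_{4m}(\cdot-t_j)-L_{4m}+t_jL_{4m}'\}.
$$

We check that $g_j$ is $m$-regular. Suppose that $\kappa$ is even, and is $C^2$ on $[0,\infty)$ with $\kappa,\kappa',\kappa''$ decaying exponentially. Poisson summation then gives $|\sum_q\kappa(q/m)e^{iq\theta}|\lesssim w_m(\theta)$. Taking $\kappa(t)=(v(t)-e^{-|t|})/|t|$, we find $|l_{m'}-L_{m'}|\lesssim(1+w_{m'})/m'$. In the same way $|L_{4m}-l_m|\lesssim(1+w_m)/m$. Taking $\kappa(t)=|t|v(t/4)$, we find $|L_{4m}''|\lesssim mw_m$. As $|t_j|\le1/m$, the last term of $g_j$ is $O(w_m/m)$. The bound on $\sum q|\hat g_j(q)|^2$ is immediate from the Fourier coefficients.

By Lemma \ref{L:51a}, outside an event of probability $O(R^{-A})$ we have $|S(g_j)|\le\frac\eta2\log R$ for all $j$. The middle term of (\ref{:52a}) is nonnegative for all $j>0$ or for all $j<0$. It therefore suffices to prove
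\begin{equation}\label{:52b}
P_\chi\Big(\max_{1\le j\le R}Y_j\le(1-\tfrac\eta2)\log R\Big)\lesssim R^{-A}
\end{equation}
and the same bound for $-R\le j\le-1$, whose proof is identical.

Let $\beta_q=v(q/m')-v(q/4m)$, which is supported in $2m<q<m'$. Let $Z=(Z_j)_{j=1}^R$ be a centered Gaussian vector with
$$
\Cov(Z_i,Z_j)=\frac12\sum_{q\ge1}\beta_q^2\,\frac{\cos q(t_i-t_j)}q.
$$
Its variances are equal to $\frac12\log R+O(1)$. For $i\ne j$, the terms with $q\le1/|t_i-t_j|$ contribute at most $\frac12\log(R/|i-j|)+O(1)$, and the others contribute $O(1)$ by summation by parts.

Set $Y=(Y_j)_{j=1}^R$ and $D=R^5$. By Lemma \ref{L:51b} and $mR^7\le N$, the variables $\tau\cdot Y$ and $\tau\cdot Z$ have the same moments up to order $2D$ for every $\tau\in\R^R$. If $|\tau|\le R$, then $\Var(\tau\cdot Z)\le R^4$, and Taylor's formula gives
$$
\big|E_\chi[e^{i\tau\cdot Y}]-E[e^{i\tau\cdot Z}]\big|\le\frac{2E[(\tau\cdot Z)^{2D}]}{(2D)!}\le2\Big(\frac e{2R}\Big)^D.
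$$
Let $W$ be an independent standard Gaussian vector in $\R^R$. By Fourier inversion, the densities of $Y+W$ and $Z+W$ differ everywhere by at most
$$
2(e/2R)^D+2P(|W|>R)\le2(e/2R)^D+2^{1+R/2}e^{-R^2/4}.
$$
The box $\Lambda=[-R,(1-\frac\eta4)\log R]^R$ has volume at most $(2R)^R$. Hence
$$
P(Y+W\in\Lambda)\le P(Z+W\in\Lambda)+O(R^{-A})\lesssim R^{-A},
$$
where we applied Lemma \ref{L:6a} to $Z+W$. On the event in (\ref{:52b}), either $Y+W\in\Lambda$, or $\max W_j>\frac\eta4\log R$, or $\min(Y_j+W_j)<-R$. The last two events have probability $O(R^{-A})$, the second by Markov's inequality with a moment of fixed order. This proves (\ref{:52b}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:41a}]
Put $\ell=N/m$. Choose $\eta\in(0,1/2)$ and $K\in\N$ with $(1-2\eta)K/(K+7)\ge1-\e$, and set $R=\lfloor\ell^{1/(K+7)}\rfloor$. Since $\Theta_m\le3$, we may assume that $\ell$ is large.

Let $m_i=mR^i$ for $0\le i\le K$. Then $m_iR^7\le N$ and $\chi\in\Ran\Pi_{m_i}$. Define deterministic sets $\Gamma_0=\{\theta\}$ and $\Gamma_{i+1}=\{t+j/m_{i+1};\ t\in\Gamma_i,\ |j|\le R\}$. Together they have $O(R^K)$ points, all within distance $2/m$ of $\theta$. Apply Lemma \ref{L:52a} at scale $m_i$ to each point of $\Gamma_i$, $i<K$, with $A=2K+7$. Outside an event of probability $O(\ell^{-1})$, we can choose $K$ successive steps and reach $\theta'\in\Gamma_K$ with
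\begin{equation}\label{:52c}
h(r_{m_K}e^{i\theta'})\ge h(r_me^{i\theta})+(1-\eta)K\log R.
\end{equation}

In case $(+)$ all the functions $\rho_{m_i}$ are equal to $N$. In case $(-)$ we have $\rho_{m_i}(t)=n+m_iS(g)$ with the $m$-regular function $g=w_{m_i}(t-\cdot)/m_i$, and $m_i\le NR^{-7}$. By Lemma \ref{L:51a}, outside another event of probability $O(\ell^{-1})$, we have $\rho_m(\theta)\ge N/2$ and $\rho_{m_K}(t)\le2N$ for all $t\in\Gamma_K$.

By (\ref{:41a}), $A_{m_K}(\theta')\lesssim R^KA_m(\theta)$. Thus, outside the two exceptional events, Lemma \ref{L:41b} gives
$$
|\mathcal C(r_{m_K}e^{i\theta'})|^2\le3\rho_{m_K}(\theta')A_{m_K}(\theta')\lesssim R^K\rho_m(\theta)A_m(\theta).
$$
Since $|\mathcal C|=|c(\zeta)|e^h$, this and (\ref{:52c}) yield $\Theta_m(\theta)\lesssim R^{K-2(1-\eta)K}\lesssim\ell^{-1+\e}$. On the exceptional events we use $\Theta_m\le3$. This completes the proof.
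\end{proof}

\subsection{Proof of Proposition \ref{P:43a}}\label{SS:53}

In this subsection implicit constants may depend on $I$ and $I'$, but not on $a$. For $s\ge0$ set
$$
g_s(x)=\frac12\log\frac{1+x^2}{e^{-2s}+x^2},\qquad X_s(z)=\Phi(g_s(\cdot-z)).
$$
Then $\hat g_s(\omega)=\pi(e^{-b|\omega|}-e^{-|\omega|})/|\omega|$ with $b=e^{-s}$. Writing $b'=e^{-s'}$ and $t=z-z'$, we obtain from (\ref{:2a})
$$
\Cov(X_s(z),X_{s'}(z'))=\frac14\log\frac{((1+b)^2+t^2)((1+b')^2+t^2)}{((b+b')^2+t^2)(4+t^2)}.
$$
Consequently, uniformly in all variables,
\begin{equation}\label{:53a}
\begin{split}
\Cov(X_s(z),X_{s'}(z'))&=\tfrac12\min\{s,s',\log_+|z-z'|^{-1}\}+O(1),\\
g_s(x)&=\min\{s,\log_+|x|^{-1}\}+O(1).
\end{split}
\end{equation}

Let $T=a^2$. For a path $\mathsf w=(\mathsf w_s)_{s=0}^T$ we define
$$
\phi(\mathsf w)=\min\Big\{1,\ \big(\min_s\mathsf w_s+\tfrac a4\big)_+,\ \big(\tfrac{5a}4-\max_s\mathsf w_s\big)_+,\ (\mathsf w_T-a)_+\Big\}.
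$$
This function is $1$-Lipschitz for the supremum norm. It is positive only if the path stays in $(-a/4,5a/4)$ and ends above $a$. We set
$$
C_a=\max_{z\in I\cap e^{-T}\Z,\ z'\in I'\cap e^{-T}\Z}C_{z,z'},\qquad C_{z,z'}=\phi\big((X_s(z)-s)_s\big)\,\phi\big((-X_s(z')-s)_s\big).
$$
There are $O(e^{2T})$ pairs $(z,z')$. In $C_{z,z'}^{xy}$, the variable $X_s(z)$ is replaced by $X_s(z)+g_s(y-z)-g_s(x-z)$, and likewise at $z'$.

\begin{proof}[Proof of (i)]
If $C_{z,z'}>0$, then $X_T(z)-X_T(z')\ge2T+2a$. By (\ref{:53a}) this variable has variance $T+O(1)$. The exponential Chebyshev inequality with parameter $2$ gives
\begin{equation}\label{:53b}
P(C_{z,z'}>0)\lesssim e^{-2T-4a}.
\end{equation}
Hence $P(C_a>0)\lesssim e^{-4a}$.
\end{proof}

\begin{proof}[Proof of (ii)]
By the symmetry $(\Phi,x,y,I,I')\mapsto(-\Phi,y,x,I',I)$, it suffices to consider the region $x\notin2I'$. Fix $z,z'$ and put $s_x=\lfloor\min\{T,\log_+|x-z|^{-1}\}\rfloor$, with $s_y$ defined in the same way. By (\ref{:53a}), the shift of $X_s(z)$ is $\min(s,s_y)-\min(s,s_x)+O(1)$. We claim that
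\begin{equation}\label{:53c}
P(C_{z,z'}^{xy}>0)\lesssim e^{-2T-a+(s_y-s_x)_+}.
\end{equation}

Suppose that $C_{z,z'}^{xy}>0$. Since $x\notin2I'$, the shift of $-X_T(z')$ is bounded above. Thus $\Upsilon':=-X_T(z')\ge T+a-O(1)$. If $s_y\le s_x$, then likewise $\Upsilon:=X_T(z)\ge T+a-O(1)$. If $s_y>s_x$, we use that the shifted path at $z$ exceeds $-a/4$ at time $s_x$, and decreases by less than $a/4$ between times $s_y$ and $T$. This gives
$$
\Upsilon:=X_{s_x}(z)+X_T(z)-X_{s_y}(z)\ge\tau-\frac a2-O(1),\qquad\tau:=T-(s_y-s_x)_+.
$$
In both cases $\Upsilon\ge\tau-a/2-O(1)$. By (\ref{:53a}), $\Var\,\Upsilon=\tau/2+O(1)$, $\Var\,\Upsilon'=T/2+O(1)$ and $\Cov(\Upsilon,\Upsilon')=O(1)$. The exponential Chebyshev inequality for $2(\Upsilon+\Upsilon')$ bounds the probability by a constant times $e^{-\tau+a}e^{-T-2a}$. This is (\ref{:53c}).

Set $\Delta_z=\min\{1,\max_{s\le T}|g_s(y-z)-g_s(x-z)|\}$, where $s$ runs over integers. Then
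$$
|\nabla C_a|^2\le2\sum_{z,z'}(\Delta_z^2+\Delta_{z'}^2)\,\mathbf 1(C_{z,z'}>0\text{ or }C_{z,z'}^{xy}>0).
$$
By (\ref{:53b}) and (\ref{:53c}), the squared norm of $\nabla C_a$ on $\{x\notin2I'\}$ is at most a constant times
\begin{equation}\label{:53d}
e^{-a}\max_{z,z'}\iint(\Delta_z^2+\Delta_{z'}^2)e^{(s_y-s_x)_+}\frac{dxdy}{|x-y|^2}.
\end{equation}
We show that the integral is $O(T^2)$. Let $\delta=\min\{1,\mathrm{dist}(I,I')/2\}$. If $|y-z|>\delta$, the exponential factor is bounded. By (\ref{:2a}), this region contributes at most a constant times $\sum_{s\le T}\Var\,X_s(z)\lesssim T^2$.

If $|y-z|\le\delta$, put $\varrho=|y-z|+e^{-T}$. Then $e^{(s_y-s_x)_+}\lesssim1+\min(1,|x-y|)/\varrho$. Since $|g_s'(x)|\lesssim(|x|+e^{-T})^{-1}$ for $s\le T$, and $|y-z'|\ge\delta$, both $\Delta_z$ and $\Delta_{z'}$ are $O(\min(1,|x-y|/\varrho))$. The integral over $x$ is therefore $O(\varrho^{-1}(1+|\log\varrho|))$, and its integral over $y$ is $O(T^2)$. Hence (\ref{:53d}) is $O(a^4e^{-a})$, which tends to $0$.
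\end{proof}

\begin{proof}[Proof of (iii)]
Let $y\in I$ and $x\in I'$. For large $a$, choose grid points $z\in I$ and $z'\in I'$ within distance $e^{-T}$ of $y$ and $x$, respectively. By (\ref{:53a}), the two shifted paths in $C_{z,z'}^{xy}$ are $X_s(z)+O(1)$ and $-X_s(z')+O(1)$.

Interpolate these paths linearly, and rescale time by $a^2$ and space by $a$. By (\ref{:53a}), their covariances converge to those of two independent Brownian motions $B,B'$ of variance $1/2$ per unit time. They are tight, because $\Var(X_s(z)-X_{s'}(z))\lesssim|s-s'|$ for integers $s,s'$. Moreover, $|\Cov(X_s(z),\Phi(f))|\lesssim\int|\hat f|<\infty$ for $f\in H^1(\R)$. Thus the rescaled paths converge in law jointly with any finite family $\Phi(f_i)$, and the limits are independent.

Let $\mathcal O$ be the open set of continuous paths on $[0,1]$ that stay in $(-1/5,6/5)$ and end above $11/10$. For large $a$, we have $C_a^{xy}=1$ when both rescaled paths lie in $\mathcal O$. The portmanteau theorem gives (iii) for nonnegative cylinder functions $Y$, with $c_0=P(B\in\mathcal O)^2>0$. The general case follows by approximation in $L^1(P)$.
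\end{proof}

\section{Appendix}\label{S:6}

We prove the Gaussian estimate used in Lemma \ref{L:52a}. The comparison with a tree is standard for log-correlated fields; see, e.g., \cite{BDG}.

\begin{lemma}\label{L:6a}
Let $(Z_j)_{j=1}^R$ be a centered Gaussian vector with a common variance $\frac12\log R+O(1)$. Assume that $\Cov(Z_i,Z_j)\le\frac12\log(R/|i-j|)+O(1)$ for $i\ne j$. Then, for any fixed $\eta\in(0,1)$ and $A>0$,
$$
P\big(\max_jZ_j\le(1-\eta)\log R\big)\lesssim R^{-A}.
$$
\end{lemma}

\begin{proof}
Put $\delta=\eta/4$ and fix an integer $k\ge\max(2/\delta,3A/\delta^2)$. We may assume that $R$ is large. Set $b=\lfloor R^{1/k}\rfloor$ and $s^2=\frac12\log b$. For a word $t=(t_1,\dots,t_{k-2})$ of even digits in $[0,b-1]$, set $j(t)=1+\sum_it_ib^{k-i}$. If $t$ and $t'$ first differ at place $i$, then $|j(t)-j(t')|\ge b^{k-i}$, and so $\Cov(Z_{j(t)},Z_{j(t')})\le is^2+O(1)$.

Define $Z_t'=W_0+\sum_{i=1}^{k-2}W_{t_1\cdots t_i}$ with independent centered Gaussian variables. The $W_{t_1\cdots t_i}$ have variance $s^2$. The variance of $W_0$ is chosen so that $\Var\,Z'_t=\Var\,Z_{j(t)}$, and equals $2s^2+O(1)$. For $t,t'$ as above, $\Cov(Z'_t,Z'_{t'})=(i+1)s^2+O(1)$, which exceeds the covariance of $Z$. By Slepian's inequality, it suffices to prove the bound for $\max_tZ_t'$.

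Choose the digits one after another, each time maximizing the new summand. Each chosen summand is the maximum of at least $b/2$ independent variables of variance $s^2$. It exceeds $(1-\delta)\log b$ with probability at least $1-\exp(-b^{\delta/2})$. In addition, $P(W_0<-\delta\log R)\le R^{-\delta^2k/3}\le R^{-A}$. Outside these events,
$$
\max_tZ_t'\ge(k-2)(1-\delta)\log b-\delta\log R>(1-\eta)\log R.\qedhere
$$
\end{proof}

\end{document}
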